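# Sharp-Cutoff Finite-Size Effects in the φ⁴ Field Theory Above Four Dimensions, to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading finite-size shift of the critical point of the $O(n)$ symmetric $\varphi^4$ field theory with a sharp cutoff in $d\ge5$ dimensions. For every $n$ and to all orders in the coupling, a periodic box of size $L$ is critical where the bulk theory with the same density of Fourier modes is critical. The shift oscillates in sign. It is of order $L^{-1}$ for a cubic cutoff and $L^{-2}$ for a spherical one, and its amplitude is fixed by the bulk critical line. An exact scaling identity gives a lower bound of the same order without perturbation theory. For $n\to\infty$ the critical susceptibility alternates between $L$ and $L^{d-1}$ (cube) or between $L^2$ and $L^{d-2}$ (sphere). The $L^{-2}$ shift of Chen and Dohm belongs to special values of $L$, for which we also extend it to all orders.

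PACS numbers: 05.70.Jk, 64.60.-i, 11.10.-z

---

A field theory of a confined system must specify which fluctuations are retained, and near a critical point this choice can dominate the size dependence. We study the $n$-component Hamiltonian

$$H=\int_T d^dx\,\Big[\tfrac12 r\varphi^2+\tfrac12(\nabla\varphi)^2+u(\varphi^2)^2\Big] \tag{1}$$

in the periodic box $T=[-L/2,L/2]^d$, for integer $d\ge5$ and $u>0$. The real field $\varphi$ contains the set $M$ of wave vectors $k\in(2\pi/L)\mathbb Z^d$ that lie in $\Lambda K$. Here $K$ is either the cube $[-1,1]^d$ or the unit ball. With $\Phi=L^{-d}\int_T\varphi$, the susceptibility and the Binder cumulant are

$$\chi=L^d\langle\Phi^2\rangle/n,\qquad U=1-\langle\Phi^4\rangle/3\langle\Phi^2\rangle^2 . \tag{2}$$

The lowest-mode theory [1,2] predicts that the transition is rounded over a window of width $L^{-d/2}$ around the bulk critical value $r_c$, so that $\chi_c\sim L^{d/2}$ at $r=r_c$. For lattice models much of this picture is now rigorous [3–5].

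Chen and Dohm [6] found that a sharp cutoff displaces the window by an amount $\sim L^{-2}$, which gives $\chi_c\sim L^{d-2}$ and $U_c\to2/3$. Their calculation is exact for $n=\infty$ and of one-loop order for $n=1$. Later work treated other observables and smooth cutoffs [7–9], and traced the effect to a cusp of the spectrum at the zone boundary [10,11]. To our knowledge the shift has not been obtained beyond one loop at finite $n$, nor followed as a function of the real variable $\Lambda L$. The theorems of Refs. 3–5 do not cover a sharp cutoff.

This Letter addresses both questions. Let $\Lambda_L$ be the cutoff of the bulk theory that has the same density of modes as the box:

$$|M|=\mathrm{vol}(K)\,(\Lambda_LL/2\pi)^d,\qquad \delta_L=\Lambda_L/\Lambda-1 . \tag{3}$$

Put $R=\Lambda L/2\pi$, and let $p=1$ for the cube and $p=2$ for the ball. With $\{\cdot\}$ the fractional part,

$$\delta_L=\frac{\frac12-\{R\}}{R}\quad\text{(cube)},\qquad \delta_L=\frac{\frac12-\{R^2\}+B(\lfloor R^2\rfloor)+o(1)}{2R^2}\quad\text{(ball)}, \tag{4}$$

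where $B$ is a bounded arithmetic function given in Eq. (16).

Integration of $e^{-H}$ over the modes $k\ne0$ leaves a weight $\exp[-L^dW(\Phi)]$. Let $r_L(\mu)$ be the value of $r$, as a power series in $u$, at which $W$ has curvature $\mu\ge0$ at $\Phi=0$. Its bulk counterpart is $r_\infty(\mu,\Lambda)$. We write $r_L=r_L(0)$ and $r_c=r_\infty(0,\Lambda)$. We prove three statements for every finite $n$.

**(I)** At each order in $u$, uniformly for $0\le\mu\le\Lambda^2$,

$$r_L(\mu)=r_\infty(\mu,\Lambda_L)+o(L^{-p}). \tag{5}$$

In particular,

$$r_L-r_c=\delta_L\,X(u)+o(L^{-p}),\qquad X=2r_c+(d-4)\,u\,\frac{dr_c}{du}. \tag{6}$$

**(II)** The range $-\Lambda\le k_j<\Lambda$ of Ref. 6 agrees with our cube unless $R$ is an integer. For integer $R$ it has $\delta_L=0$, and it describes a real field once opposite faces are identified. This gives a lattice model with spectrum $k^2$ in the Brillouin zone [10,11]. For this model, with $\Lambda=\pi$ and integer $L$, there is a power series $b(u)$ such that, at each order,

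$$L^2(r_L-r_c)\to b(u)\ \ (L\text{ even}),\qquad L^2(r_L-r_c)\to-\tfrac12b(u)\ \ (L\text{ odd}). \tag{7}$$

**(III)** This statement concerns the cube and the ball and uses no expansion. Fix $U_*$ between the Gaussian value of $U$ and $2/3$, and define the pseudocritical point $r_L^*(u)=\sup\{r:U\ge U_*\}$. Let $I\subset(0,\infty)$ be a compact interval, let $r_c$ be *any* $C^1$ function on $I$, and define $X$ as in Eq. (6). Then

$$\limsup_{L\to\infty}\,R^p\int_I|r_L^*-r_c|\,du\ \ge\ \frac1{2p}\int_I|X|\,du . \tag{8}$$

We first compare mode sums with integrals and solve the case $n=\infty$. We then turn to finite $n$.

In all estimates we use units in which $\Lambda_L=1$, and we write $\langle x\rangle=1+|x|$. The exponent $\eta>0$ is arbitrarily small and may change from line to line. Constants implied by $\lesssim$ may depend on $\eta$, $d$, $n$ and the order in $u$, but not on $L$ or $\mu$.

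A family of functions $g$ on $T$ or $\mathbb R^d$ is called *decaying* if

$$|g(x)|\lesssim\langle x\rangle^{-p},\qquad \|g\,1_{|x|\ge\rho}\|_2\lesssim\langle\rho\rangle^{-1/2+\eta}\quad(\rho\ge0). \tag{9}$$

A family $e_L$ is called *negligible* if

$$\|e_L\|_\infty\lesssim L^{-p},\qquad \|e_L\|_2\to0,\qquad e_L(x)=o(L^{-p})\ \text{uniformly for bounded }x. \tag{10}$$

The cutoff enters through the kernels

$$D_L(x)=L^{-d}\sum_{k\in M}e^{ikx},\qquad D(x)=\int_K\frac{d^dk}{(2\pi)^d}\,e^{ikx}. \tag{11}$$

*We claim that $D$ is decaying, that $D_L-D$ is negligible on $T$, and that $\|D_L-D\|_{L^2(T)}\lesssim L^{-1/2}$.*

For the cube, $D=\prod_j\sin x_j/\pi x_j$. For the ball, Bessel asymptotics give $|D|\lesssim\langle x\rangle^{-(d+1)/2}$. In both cases Eq. (9) holds with $\eta=0$.

For the $L^2$ bound, take a smooth $\theta$ that is supported in $(-\frac12,\frac12)^d$ and equals 1 near the origin. The Fourier coefficients of $\theta(x/L)D(x)$ and of $D_L$ differ by $O(\langle L\,\mathrm{dist}(k,\partial K)\rangle^{-N})$ for every $N$. By Parseval's formula the squared distance between these two functions is $O(1/L)$. The tail bound on $D$ then removes the factor $\theta$.

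For the cube, $D_L=\prod_j\sin x_j/[L\sin(\pi x_j/L)]$. Hence $|D_L-D|\lesssim|x|/L^2$ on $T$, which proves the claim. Eq. (4) follows from $|M|=(2\lfloor R\rfloor+1)^d$.

For the ball we use the classical circle method [12]. We give the argument because we need its dependence on $x$. Let $\nu=\lfloor R^2\rfloor$, $\xi=x/L$ and $e(t)=e^{2\pi it}$. Then

$$E(\xi)\equiv L^dD_L(x)=\sum_{m^2\le\nu}e(m\xi)=\int_0^1\Theta(t)\,\kappa(t)\,dt, \tag{12}$$

where $\Theta=\sum_{m\in\mathbb Z^d}e^{-m^2/\nu}e(tm^2+m\xi)$ and $\kappa=\sum_{j=-\infty}^{\nu}e^{j/\nu}e(-jt)$.

Divide the circle into Farey arcs of order $Q=\lfloor\sqrt\nu\rfloor$. The arc around the reduced fraction $a/q$ extends between $1/2qQ$ and $1/qQ$ on each side. On it put $t=a/q+\beta$ and $z=1/\nu-2\pi i\beta$. Poisson summation and the geometric series give

$$\Theta=\Big(\frac\pi z\Big)^{d/2}\sum_{l\in\mathbb Z^d}A_l\,e^{-\pi^2(\xi-l/q)^2/z},\qquad \kappa=\frac{e^{\nu z}\,e(-a\nu/q)}{1-e^{-z}e(a/q)} . \tag{13}$$

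The Gauss sums $A_l(a,q)=q^{-d}\sum_{m\bmod q}e((am^2+ml)/q)$ obey $|A_l|\le(2/q)^{d/2}$. On the arc we have $\mathrm{Re}(1/z)=1/\nu|z|^2\gtrsim q^2$, so $|\Theta|\lesssim(q|z|)^{-d/2}$. For $q\ge2$ we also have $|\kappa|\lesssim q/\min(a,q-a)$. The arcs with denominator $q\ge2$ therefore contribute $O(\nu^{d/2-1}q^{1-d/2}\ln q)$ in total. This is summable in $q$ because $d>4$.

The main terms are identified by the Laplace inversion

$$V(s,\xi)\equiv\int_{y^2\le s}e(y\xi)\,d^dy=\int_{-\infty}^\infty\Big(\frac\pi z\Big)^{d/2}e^{sz-\pi^2\xi^2/z}\,\frac{d\beta}z . \tag{14}$$

This formula also gives $|\partial_s^iV|\lesssim\nu^{d/2-i}$ for $i=1,2$ and $s=\nu+O(1)$.

Now fix $q$ and suppose that all $|\xi_j|\le1/2q$, which for $q=1$ is no restriction. The terms $l\ne0$ of $\Theta$ are $O(|z|^{-d/2}[\mathrm{Re}(1/z)]^{-d/4})=O(\nu^{d/4})$, and they contribute $O(\nu^{d/4}\ln\nu)$ to $E$. In the term $l=0$ we expand $[1-e^{-z}e(a/q)]^{-1}$. It equals $1/z+1/2+O(z)$ for $q=1$, and $[1-e(a/q)]^{-1}+O(z)$ otherwise. The $O(z)$ part contributes $O(\nu^{d/2-2})$. Extending the remaining integral to all $\beta$ costs $O(\nu^{d/4})$. All these errors are $o(\nu^{d/2-1})$.

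Treating only $q=1$ in this way gives $E=V(\nu,\xi)+O(\nu^{d/2-1})$ for all $x\in T$. Treating all $q\le q_0$, and then letting $q_0\to\infty$, gives uniformly for bounded $x$

$$E(\xi)=V(\nu,\xi)+\big[\tfrac12+B(\nu)\big]\,\partial_sV(\nu,\xi)+o(\nu^{d/2-1}), \tag{15}$$

$$B(\nu)=\sum_{q\ge2}\ \sum_{\substack{1\le a<q\\(a,q)=1}}\frac{A_0(a,q)\,e(-a\nu/q)}{1-e(a/q)} . \tag{16}$$

Let $R_L=\Lambda_LL/2\pi$. Eq. (3) says that $E(0)=V(R_L^2,0)$. Thus $R_L^2=\nu+\frac12+B(\nu)+o(1)$, which is Eq. (4). Since $L^dD(x)=V(R_L^2,\xi)$, Taylor's formula in $s$ completes the proof of the claim.

The series (16) converges uniformly, and each term has mean zero in $\nu$. Apart from the $o(1)$ term, the numerators in Eq. (4) are therefore bounded and have mean zero in $R^p$. They lie in $(-\epsilon,\epsilon)$ on a fraction at most $2\epsilon$ of each interval between integers. Consequently $R^p\delta_L$ takes each sign, and stays away from zero, on a set of $R^p$ of positive lower density.

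We now pass from the kernels to propagators. Let $\Sigma_1,\dots,\Sigma_j$ be even measures on $\mathbb R^d$, possibly depending on $L$ and $\mu$, with

$$\int\langle x\rangle^\gamma\,|\Sigma_i|(dx)\lesssim1\quad\text{for every }\gamma<p+1 . \tag{17}$$

For a fixed polynomial $P$ define

$$F(k)=\frac{P(s_1,\dots,s_j)}{k^2+\mu},\qquad s_i=\frac{\hat\Sigma_i(k)-\hat\Sigma_i(0)}{k^2+\mu}, \tag{18}$$

$$G^L[F]=L^{-d}\!\!\sum_{k\in M\setminus0}\!\!F(k)e^{ikx},\qquad G[F]=\int_K\frac{d^dk}{(2\pi)^d}F(k)e^{ikx}. \tag{19}$$

Eq. (17) gives $|\hat\Sigma_i(k)-\hat\Sigma_i(0)|\lesssim|k|^{2-\eta}$, so $|F|\lesssim(k^2+\mu)^{-1-\eta}$ for bounded $k$. *Our basic estimate is that $G[F]$ and $G^L[F]$ are decaying and that their difference is negligible on $T$.*

To prove it, take a smooth radial partition of unity $\sum_h\psi_h=1$ on $0<|k|\le2\sqrt d$. For $h=\frac14,\frac18,\dots$ let $\psi_h=\psi(k/h)$ be supported in $h/2\le|k|\le2h$. The one remaining piece, labelled $h=1$, has compact support away from the origin. Let $f_h$ be the inverse Fourier transform of $\psi_hF$, and fix $\gamma=p+\frac12$. We show that

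$$\|f_h\|_{(h)}\equiv\int\langle hx\rangle^\gamma|f_h(x)|\,d^dx\lesssim h^{-2-\eta}. \tag{20}$$

This norm is submultiplicative under convolution. We may therefore localize each factor of $F$ by a smooth bump $\hat\omega_h$ supported in $|k|\asymp h$ and equal to 1 on the support of $\psi_h$. By scaling, each localized factor $(k^2+\mu)^{-1}$ has norm $O(h^{-2})$. The factor $\hat\omega_h[\hat\Sigma_i(k)-\hat\Sigma_i(0)]$ has the kernel

$$\tfrac12\int[\omega_h(x+y)+\omega_h(x-y)-2\omega_h(x)]\,\Sigma_i(dy).$$

The square bracket has norm $O((h|y|)^2)$ for $h|y|\le1$ and $O((h|y|)^\gamma)$ otherwise. Both are $\lesssim h^{2-\eta}\langle y\rangle^{p+1-\eta}$. Eq. (17) now gives Eq. (20).

The piece $h=1$ contributes $f_1*D$ to $G[F]$. This is decaying by Eq. (20) and the inequality $\langle x\rangle\le\langle x-y\rangle\langle y\rangle$. Its contribution to $G^L[F]-G[F]$ is $\int f_1(y)(D_L-D)(x-y)\,d^dy$. The region $|y|>L/4$ gives $O(L^{-\gamma})$ in both the supremum norm and $L^2(T)$.

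By periodicity, our bounds on $D_L-D$ extend from $T$ to $\frac32T$. The region $|y|\le L/4$ thus gives $O(L^{-p})$ and $O(L^{-1/2})$ in these two norms. For bounded $x$, splitting this region at $|y|=\rho$ improves the first bound to $o(L^{-p})+O(\rho^{-\gamma}L^{-p})$, with $\rho$ arbitrarily large.

The pieces $h\le\frac14$ do not feel the cutoff and contribute $f_h$ to $G[F]$. From $f_h=f_h*\omega_h$ and Eq. (20), the supremum and $L^2$ norms of $f_h$ on $|x|\ge\rho$ are bounded by constants times

$$h^{d-2-\eta}\langle h\rho\rangle^{-\gamma}\quad\text{and}\quad h^{d/2-2-\eta}\langle h\rho\rangle^{-\gamma}. \tag{21}$$

Their contributions to $G^L[F]-G[F]$ obey the same bounds with $\rho=L$. Indeed, if $hL<1$, no mode lies in the support of $\psi_h$, and the contribution is $-f_h$. If $hL\ge1$, Poisson summation gives

$$\int f_h(y)\sum_{l\ne0}\omega_h(x+lL-y)\,d^dy .$$

The inner sum has supremum $O(h^d)$ and $L^2(T)$ norm $O(h^{d/2})$. For $|y|\le L/4$ it gains an arbitrary power of $1/hL$. For $|y|>L/4$, Eq. (20) supplies the factor $(hL)^{-\gamma}$.

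Because $d\ge5$ and $\gamma<3$, the sums of the bounds (21) over $h$ are $O(\langle\rho\rangle^{-\gamma})$ and $O(\langle\rho\rangle^{-1/2+\eta})$. Hence $G[F]$ is decaying, and $G^L[F]-G[F]$ is negligible with $L^2$ norm $O(L^{-1/2+\eta})$. It follows that $G^L[F]$ is decaying on $T$. This proves the basic estimate.

The large-$n$ limit is now immediate. At fixed $g=4un$, the saddle-point equation of Ref. 6 for $y=1/\chi$ is $y=r+gL^{-d}\sum_{k\in M}(y+k^2)^{-1}$. In the original units put $I_m=(2\pi)^{-d}\int_{\Lambda K}k^{-2m}d^dk$. At $r=r_c=-gI_1$ the equation reads

$$(1+S)\,y^2+\Delta\,y=gL^{-d}, \tag{22}$$

$$S=gL^{-d}\sum_{k\ne0}\frac1{k^2(k^2+y)},\qquad \Delta=g\Big[I_1-L^{-d}\sum_{k\ne0}k^{-2}\Big].$$

Since $I_1\propto\Lambda^{d-2}$, the basic estimate with $F=k^{-2}$ and $x=0$ gives $\Delta=-(d-2)gI_1\delta_L+o(L^{-p})$. Thus $y\to0$ and $S\to gI_2$. Along any sequence on which $R^p\delta_L$ stays away from zero we have $\Delta^2\gg L^{-d}$, and therefore

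$$\chi_c\simeq\frac{1+gI_2}{(d-2)\,gI_1\,\delta_L}\quad(\delta_L>0),\qquad \chi_c\simeq(d-2)\,I_1\,|\delta_L|\,L^d\quad(\delta_L<0). \tag{23}$$

So $\chi_c$ alternates between the orders $L^p$ and $L^{d-p}$, and it has no finite-size exponent. For the cube, neither order is the $L^{d-2}$ that applies at the special sizes of Ref. 6.

We turn to finite $n$ and prove (I). Let $\Sigma^L$ be the self-energy of the modes $k\ne0$ at $\Phi=0$. A line whose removal disconnects a graph of $W$ would carry $k=0$, so such graphs are absent. The curvature of $W$ is therefore $r+\hat\Sigma^L(0)$, and

$$r_L(\mu)=\mu-\hat\Sigma^L(0),\qquad \hat G^L(k)=\big[k^2+\mu+\hat\Sigma^L(k)-\hat\Sigma^L(0)\big]^{-1} \tag{24}$$

for the full propagator on $M\setminus0$.

Write $\Sigma^L=\sum_{j\ge1}u^j\Sigma_j^L$ and $G^L=\sum_{j\ge0}u^jG^L_j$, and regard $\Sigma^L_j$ as an even measure on $T\subset\mathbb R^d$. Then $G^L_j=G^L[F_j^L]$, where $F^L_j$ has the form (18). By the skeleton expansion, $\Sigma_j^L$ is a finite linear combination of two-leg skeleton graphs whose lines carry $G_i^L$ with $i<j$. The coefficients are independent of $L$ and $\mu$. The bulk quantities $\Sigma_j$ and $G_j=G[F_j]$ obey the same recursion with integrals in place of mode sums. Their existence at $\mu=0$ is part of what we prove.

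A skeleton is a connected graph with four-valent vertices and no self-energy insertion. At least four lines or external legs leave each nonempty proper subset of its vertices. If the skeleton has $2N\ge4$ legs, any $s$ of its $v$ vertices therefore span at most $2s-2$ lines. By the theorem of Nash-Williams [13], this is exactly the condition under which the lines can be partitioned into two forests.

We extend both forests to spanning trees. There are $2v-N$ lines, so the two trees have $N-2$ lines in common. Bounding graphs through spanning trees and Hölder's inequality is a known device [14,15].

For four legs the trees are disjoint. We fix one vertex and integrate over the others. The Cauchy–Schwarz inequality gives, for any functions $g_e$ on the lines,

$$\int\prod_e|g_e|\le\prod_e\|g_e\|_2 . \tag{25}$$

Cutting any line $e_0$ of a two-leg skeleton gives a connected four-leg graph that satisfies the same counting condition. For two legs we therefore have

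$$\int\prod_e|g_e|\le\|g_{e_0}\|_\infty\prod_{e\ne e_0}\|g_e\|_2\qquad\text{for every choice of }e_0 . \tag{26}$$

Both bounds hold on the torus and in $\mathbb R^d$. Neither requires the propagator to be absolutely integrable, which for a sharp cutoff it is not.

We first show by induction that all $\Sigma_j^L$ and $\Sigma_j$ satisfy Eq. (17). Suppose that this holds at lower orders. By the basic estimate all lines are then decaying. The tadpole is a bounded multiple of $\delta(x)$. Every other two-leg skeleton has its legs at distinct vertices, located at $0$ and $x$, and its total mass is bounded by Eq. (26).

Any cut between these two vertices contains at least three lines. By Menger's theorem they are joined by three paths without common lines, a structure familiar from the lace expansion [16]. If $|x|\ge\rho$, each path contains a line of length at least $\rho/v$. We take one of these three lines as $e_0$ and apply the $L^2$ bound of Eq. (9) to the other two. The mass in $|x|\ge\rho$ is then $O(\rho^{-p-1+\eta})$, which gives Eq. (17).

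A second induction shows that, in total variation,

$$\|\Sigma_j^L-\Sigma_j\|=o(L^{-p}). \tag{27}$$

Suppose that this holds up to order $j\ge0$. Then $|F_j^L-F_j|\le o(L^{-p})\,|k|^{-4-\eta}$, which is integrable because $d>4$. We also have $|F_j^L-F_j|\lesssim|k|^{-2-\eta}$, which is square integrable. Thus $G[F_j^L]-G[F_j]$ is uniformly $o(L^{-p})$ and tends to zero in $L^2$. Together with the basic estimate, this shows that $G_j^L-G_j$ is negligible. The same holds at lower orders. The tadpole of order $j+1$ therefore obeys Eq. (27).

For a skeleton with $v\ge2$ vertices, let $G_i^<$ be the restriction of $G_i$ to $|x|<L/2v$. If all lines carry such functions, no cycle can wind around the torus, and the graph defines the same measure on $T$ as in $\mathbb R^d$. Both $G_i^L-G_i^<$ on $T$ and $G_i-G_i^<$ on $\mathbb R^d$ are negligible. Replacing the lines one at a time, we are left with graphs in which one line $e_0$ is negligible and all others are decaying.

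Fix $\rho$. Configurations in which $e_0$ is shorter than $\rho$ contribute $o(L^{-p})$, by Eqs. (10) and (26). If $e_0$ is longer than $\rho$, some other line is longer than $\rho/v$, because the graph without $e_0$ is connected. These configurations contribute $O(L^{-p}\rho^{-1/2+\eta})$. Letting first $L$ and then $\rho$ tend to infinity proves Eq. (27) at order $j+1$.

All bounds are uniform in $\mu$, so Eqs. (24) and (27) give Eq. (5). By dimensional analysis, the coefficient of $u^j$ in $r_c$ is proportional to $\Lambda^{2+j(d-4)}$. Expanding in $\delta_L=O(L^{-p})$ gives Eq. (6). This proves (I).

The same estimates show that $r_L$ is the centre of a window of the usual form. Put $r=r_L(\mu)+\tau$ and $\varepsilon=\mu+L^{-2}$, and expand

$$W(\Phi)-W(0)=\sum_{a\ge0,\ m\ge1}w_{am}\,\tau^a\,\Phi^{2m},\qquad w_{01}=\mu/2 . \tag{28}$$

We regard a $\tau$ insertion as a vertex with two extra legs. For $N=a+m\ge2$, the loop contributions to $w_{am}$ are then one-line irreducible skeletons with $2N$ legs.

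Consider first $N=2$. By induction, using dominated convergence and Eq. (26), the bulk $G_j$ converge uniformly and in $L^2$ as $\mu\to0$. Eq. (25) and the truncation to $G_i^<$ then show that $2w_{11}$ and $w_{02}$ converge, order by order, as $\varepsilon\to0$. Their limits are bulk constants $Z=1+O(u)$ and $u_R=u+O(u^2)$.

For $N\ge3$, take the two covering trees together with a third spanning tree that omits one of their common lines. Give the three trees the weights $\frac9{20},\frac9{20},\frac1{10}$. Let $1/t_e$ be the total weight of the trees that omit the line $e$. The momenta outside any spanning tree are independent loop variables, so Hölder's inequality gives

$$|\text{amplitude}|\le\prod_e\|\hat G_e\|_{t_e}, \tag{29}$$

where the norms refer to $L^{-d}\sum_{k\in M\setminus0}$.

We use $|\hat G_e|\lesssim(k^2+\mu)^{-1-\eta}$. A line that is not common has $t_e\le20/9<d/2$ and a bounded norm. The selected common line has $t_e=10$ and norm $O(\varepsilon^{-3/4-\eta})$. The other $N-3$ common lines have norm $O(\varepsilon^{-1-\eta})$. Hence $w_{am}=O(\varepsilon^{2-N+1/5})$ at each order in $u$.

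Finally, $dr_L(\mu)/d\mu=1/2w_{11}$, so that $\mu+Z\tau=Z(r-r_L)+o(\varepsilon)$. For $|\tau|\lesssim\varepsilon$ and $\Phi^2\lesssim\varepsilon$ we obtain

$$W(\Phi)-W(0)=\tfrac12Z\,(r-r_L)\,\Phi^2+u_R\,\Phi^4+\cdots, \tag{30}$$

where each omitted term is $o(\varepsilon^2)$. The choice $\mu=L^{-p}$ covers $r=r_c$.

Put $t_L=Z(r_c-r_L)$, which by Eq. (6) equals $-ZX\delta_L+o(L^{-p})$. When $|t_L|\asymp L^{-p}$, integration over $\Phi$ with the two displayed terms of Eq. (30) yields

$$\chi_c\simeq\frac1{t_L},\ \ U_c\to\frac{2(n-1)}{3n}\quad(t_L>0);\qquad \chi_c\simeq\frac{L^d\,|t_L|}{4nu_R},\ \ U_c\to\frac23\quad(t_L<0). \tag{31}$$

Eq. (31) is a perturbative result: the corrections to Eq. (30) are controlled term by term, and we do not prove that they can be summed. For $n\to\infty$ one has $Z=4nu_R/g=(1+gI_2)^{-1}$ and $X=-(d-2)gI_1$, and Eq. (31) reproduces the exact result (23).

We next prove (II), with $p=2$. Now $x\in\mathbb Z^d$ and integrals over $x$ become sums. Mass on the faces of $T$ is shared symmetrically. The graph bounds and the pieces $h\le\frac14$ are unchanged.

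The piece $\psi_1F$ is a finite sum of terms $\hat f\,\psi_1\,(k^2+\mu)^{-m}$, where $\hat f$ is a polynomial in the $\hat\Sigma_i(k)-\hat\Sigma_i(0)$. The measure $f$ satisfies Eq. (17) and takes the place of $f_1$. The role of $D$ is taken by the lattice kernel of $\psi_1(k^2+\mu)^{-m}$, and that of $D_L$ by $\sum_lD(x+lL)$.

Two integrations by parts in each $k_j$ give $|D(x)|\lesssim\prod_j\langle x_j\rangle^{-2}$. They also show that $(-1)^{x_j}x_j^2D(x)$ has a limit as $|x_j|\to\infty$ with the other coordinates fixed. All bounds on $D$ and $D_L-D$ therefore hold as before, except for the last condition in Eq. (10). In its place, $L^2(D_L-D)/c_L$ converges at each $x$, where

$$c_L=\sum_{l\in\mathbb Z\setminus0}\frac{(-1)^{lL}}{l^2}=\begin{cases}\pi^2/3,&L\text{ even},\\-\pi^2/6,&L\text{ odd}.\end{cases} \tag{32}$$

That condition was not needed for Eqs. (17) and (30), so these remain valid. We set $\mu=0$ and replace Eq. (27) by the hypothesis that $L^2(\Sigma_j^L-\Sigma_j)/c_L$ converges in total variation.

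Under this hypothesis $L^2(F_j^L-F_j)/c_L$ converges pointwise and is dominated by a multiple of $|k|^{-4-\eta}$. Together with the convergence of the kernels, this shows that $L^2(G_j^L-G_j)/c_L$ is bounded and converges at each $x$. Now multiply the line-by-line replacement by $L^2/c_L$. Configurations with $e_0$ shorter than $\rho$ converge by Eq. (26), since the other lines converge in $\ell^2$. The rest is $O(\rho^{-1/2+\eta})$. The induction closes, and Eq. (32) gives Eq. (7).

At first order $b(u)=4(n+2)\,a_1(d)\,\pi^{d-4}u$, with the constant $a_1(d)>0$ of Ref. 6. For even $L$, Eq. (31) thus extends the results $\chi_c\sim L^{d-2}$ and $U_c\to2/3$ of Chen and Dohm to all orders and all $n$. For odd $L$ it gives $\chi_c\sim L^2$ and a Gaussian order parameter.

It remains to prove (III). The substitution $\varphi(x)=L^{1-d/2}\phi(x/L)$ maps Eq. (1) to the unit box, with parameters $rL^2$ and $uL^{4-d}$. The cumulant $U$ therefore depends only on these two numbers and on the set of integer vectors $LM/2\pi$. This set does not change while $R^p$ stays in an interval $[\nu,\nu+1)$ with integer $\nu$. For two sizes $L$ and $\lambda L$ in the same interval we obtain the exact identity

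$$r^*_{\lambda L}(u)=\lambda^{-2}\,r_L^*(\lambda^{4-d}u). \tag{33}$$

We may assume that the left side of Eq. (8) is finite, and we call it $C$. Then $r_L^*\to r_c$ in $L^1(I)$. Choose $R^p=\nu$ and $(\lambda R)^p=\nu+1-1/\nu$, so that $pR^p\ln\lambda\to1$ as $\nu\to\infty$. Let $\zeta$ be smooth and supported in the interior of $I$, with $|\zeta|\le1$. Eq. (33) and a change of variable give

$$\frac1{\ln\lambda}\int(r^*_{\lambda L}-r_L^*)\,\zeta\,du=\int r_L^*(u)\,\frac{\lambda^{d-6}\zeta(\lambda^{d-4}u)-\zeta(u)}{\ln\lambda}\,du . \tag{34}$$

The quotient on the right converges uniformly to $(d-6)\zeta+(d-4)u\zeta'$. After an integration by parts, the limit of the right side is $-\int X\zeta\,du$. By the triangle inequality, the modulus of the left side is at most $2pC+o(1)$. Taking the supremum over $\zeta$ proves Eq. (8).

The right side of Eq. (8) vanishes only if $r_c\propto u^{-2/(d-4)}$ on $I$, that is, only if the bulk critical point is independent of the cutoff. In particular, it is positive whenever $r_c$ is negative and nonincreasing. Since $p<d/2$, the lowest-mode prediction $r_L^*-r_c=O(L^{-d/2})$ cannot hold uniformly on any such interval, whatever the value of $n$ and the strength of the coupling. For the cube, $\limsup R|\delta_L|=\frac12$, so the constant in Eq. (8) is the one that Eq. (6) attains.

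In summary, the leading displacement of the critical window by a cubic or spherical cutoff is an error in the number of modes. It is given to all orders by Eq. (6), and it cancels if sizes are compared at fixed $\Lambda_L$ rather than at fixed $\Lambda$. Beyond perturbation theory we have obtained the critical susceptibility for $n=\infty$, and the lower bound (8) for every finite $n$. A matching nonperturbative upper bound at finite $n$ remains open.

---

[1] E. Brézin and J. Zinn-Justin, Nucl. Phys. B **257**, 867 (1985).

[2] J. Rudnick, H. Guo, and D. Jasnow, J. Stat. Phys. **41**, 353 (1985).

[3] E. Michta, J. Park, and G. Slade, arXiv:2306.00896.

[4] Y. Liu, R. Panis, and G. Slade, arXiv:2405.17353.

[5] J. Park, arXiv:2511.06321.

[6] X. S. Chen and V. Dohm, *Finite-Size Effects in the φ⁴ Field Theory Above the Upper Critical Dimension*, arXiv preprint (November 1997).

[7] X. S. Chen and V. Dohm, Int. J. Mod. Phys. C **9**, 1073 (1998); Eur. Phys. J. B **7**, 183 (1999).

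[8] X. S. Chen and V. Dohm, arXiv:cond-mat/0005022; arXiv:cond-mat/0108202.

[9] V. Dohm, arXiv:0801.4096.

[10] D. Dantchev and J. Rudnick, Eur. Phys. J. B **21**, 251 (2001).

[11] D. Dantchev, M. Krech, and S. Dietrich, arXiv:cond-mat/0305596.

[12] A. Walfisz, *Gitterpunkte in mehrdimensionalen Kugeln* (PWN, Warsaw, 1957). The case $\xi=0$ of Eq. (15) is classical.

[13] C. St. J. A. Nash-Williams, J. London Math. Soc. **39**, 12 (1964).

[14] F. Avram and L. Brown, Proc. Amer. Math. Soc. **107**, 687 (1989).

[15] For spanning-tree bounds on $\varphi^4$ graphs see also E. Panzer, arXiv:1908.09820.

[16] T. Hara, R. van der Hofstad, and G. Slade, Ann. Probab. **31**, 349 (2003).
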